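\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Intermediate subfactor lattices of discrete inclusions\\ and Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite lattice is the lattice of intermediate
subfactors of an irreducible discrete inclusion of type II$_1$ factors.
This solves Watatani's realization problem with finiteness of the index
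relaxed to discreteness. More generally, a countable lattice arises in
this way if and only if it is algebraic. The proof realizes the lattice
as that of all overgroups of a subgroup of order three. As an
application, every nontrivial finite lattice, with a new least element
adjoined, arises from the Longo-Rehren inclusion of an irreducible
hyperfinite subfactor with index 9.
\end{abstract}

\section{Introduction}

The intermediate subfactors of an irreducible inclusion $N\subset M$ form
a lattice, which plays the role of a subgroup lattice in the theory of
Jones \cite{J}. This lattice is finite when the index is finite, and
Watatani \cite{W} asked which finite lattices occur. Crossed products
give all intervals in subgroup lattices of finite groups. Even the
hexagon, singled out in \cite{GJ}, had to wait for a construction of
Aschbacher \cite{A}. Xu \cite{X} used $\alpha$-induction to realize the
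lattices of height two with an even number of atoms. According to the
recent preprint \cite{OAI}, some finite lattice is not the congruence
lattice of a finite algebra. It is then not an interval for any finite
group, so finite groups cannot give all finite lattices.

The standard generalization of finite index in the Galois theory of
subfactors is discreteness in the sense of Izumi, Longo and Popa
\cite{ILP}, also called quasi-regularity \cite{PSV}. It means that
$L^2(M)$ is a direct sum of $N$-$N$ bimodules with finite index. Without
any such condition, the realization problem is answered by a theorem of
T\r{u}ma \cite{T} on intervals for infinite groups, refined in \cite{RT}
and \cite[Section 9]{PV2}. These results do not provide discreteness,
and for the locally finite groups of \cite{RT} discreteness and
finiteness of the lattice would force the index to be finite. (See
Remark \ref{rem}.) In this paper, we show that every finite lattice, and
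indeed every algebraic lattice with countably many compact elements,
arises from an irreducible discrete inclusion. This characterizes the
countable lattices which occur (Theorem \ref{main}). In our examples,
$L^2(M)$ is multiplicity free and its irreducible summands have index at
most 9. We also obtain a realization by Longo-Rehren inclusions
(Theorem \ref{LRthm}). The inclusions themselves have infinite index,
and we do not settle the original problem for finite index.

We construct a group $G$ with a subgroup $K$ of order 3 whose overgroups
form the given lattice. The group is a limit of hyperbolic groups, as in
Olshanskii's construction of groups with few subgroups \cite{Ol}. The
closest earlier works on this side are the embedding theorems of
Obraztsov \cite{Ob1}, \cite{Ob2}, which prescribe the subgroup structure
of a group by means of graded diagrams. We do not use them. Our method is
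to carry a whole lattice of malnormal quasiconvex subgroups through a
sequence of Dehn fillings \cite{Os2}, \cite{GM1}. Intersections of
quasiconvex subgroups under fillings have been studied by Groves and
Manning \cite{GM2}. We derive what we need about them from the shortening
argument of \cite{DHS}, \cite{CM}.

Standard facts on hyperbolic groups which we use without comment can be
found in \cite{BH}, \cite{CDP}. For bimodules and discrete inclusions,
see \cite{ILP}, \cite{PSV}.

\section{Valuations on hyperbolic groups and a free subgroup}
\label{val}

Let $S$ be a countable join-semilattice with a least element $0$, and let
$K$ be the cyclic group of order 3. A family $\{H_i\}$ of subgroups of a
group $G$ is \emph{malnormal} if $H_i\cap gH_jg^{-1}\neq1$ implies $i=j$
and $g\in H_i$. It is \emph{almost malnormal} if this conclusion holds
whenever the intersection is infinite. We fix a word metric $d$ on each
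hyperbolic group. Recall that a subgroup is quasiconvex if and only if it
is finitely generated and undistorted.

\begin{definition}\label{adm}
Let $G$ be a group containing $K$. A map $v:G\to S$ is a
\emph{valuation} if
\[
G_a=\{g\in G\mid v(g)\le a\}
\]
is a subgroup for every $a\in S$ and $G_0=K$. The pair $(G,v)$ is
\emph{admissible} if it has the three properties below.

(1) The group $G$ is hyperbolic and $v$ has finite range.

(2) Each $G_a$ is, by itself, quasiconvex and malnormal in $G$.

(3) Each subgroup of prime order is conjugate to $K$.
\end{definition}

For an admissible pair there are only finitely many distinct subgroups
$G_a$, and $G$ is one of them. The group $K$ with $v=0$ is admissible.

\begin{lemma}\label{elem}
Let $(G,v)$ be admissible. Every nontrivial finite subgroup of $G_a$ is
conjugate to $K$ in $G_a$, and every infinite virtually cyclic subgroup
of $G$ is cyclic.
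\end{lemma}

\begin{proof}
A finite subgroup $P\neq1$ is a 3-group by (3). Its center contains a
conjugate $xKx^{-1}$, which is its own normalizer by (2) for $a=0$.
Hence $P=xKx^{-1}$. If $P\subset G_a$, then $G_a\cap xG_ax^{-1}\neq1$ and
so $x\in G_a$.

An infinite virtually cyclic group has a finite normal subgroup with
infinite cyclic or infinite dihedral quotient. Inside $G$ this normal
subgroup is trivial, because its normalizer is infinite. The dihedral
case is excluded by (3).
\end{proof}

We use two operations on admissible pairs. The first one adds a
generator.

\begin{lemma}\label{free}
Let $(G,v)$ be admissible and $0\neq a\in S$. Then $v$ extends to
$G'=G*\langle t\rangle$ so that $(G',v)$ is admissible and $v(t)=a$.
\end{lemma}

\begin{proof}
Give the nontrivial powers of $t$ the value $a$, and give a reduced word
the join of the values of its syllables. Then
$G'_b=G_b*\langle t\rangle$ if $a\le b$, and $G'_b=G_b$ otherwise.
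Conditions (1) and (3) are clear. The normal form shows that these
subgroups are undistorted and that $G$, hence $G_b$, is malnormal in
$G'$.

It remains to show that $H=G_b*\langle t\rangle$ is malnormal. The
Bass-Serre tree has vertex set $G'/G$ and edge set $G'$, where the edge
$x$ joins $xG$ and $xtG$. The edges in $H$ form a subtree $T_H$. Suppose
$g\notin H$ and $1\neq z\in H\cap gHg^{-1}$. The subtrees $T_H$ and
$gT_H$ have no common edge and are preserved by $z$, so $z$ fixes the
shortest path between them. Since $z$ fixes no edge, this path is a
vertex $xG=gx'G$ with $x,x'\in H$. Then $g'=x^{-1}gx'$ lies in
$G\setminus G_b$, and
\[
x^{-1}zx\in G\cap H\cap g'Hg'^{-1}=G_b\cap g'G_bg'^{-1}=1,
\]
which is a contradiction.
\end{proof}

The second operation adds a relation inside a suitable free subgroup. To
find this subgroup we need a counting lemma.

\begin{lemma}\label{count}
Let $H,H'$ be subgroups of $G$. If the number of points of $xH$ within
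distance $r$ of $yH'$ exceeds the cardinality of a ball of radius $r$,
then $xHx^{-1}\cap yH'y^{-1}\neq1$.
\end{lemma}

\begin{proof}
There are $p\neq q$ in $xH$ and an element $z$ with $d(1,z)\le r$ such
that $pz,qz\in yH'$. Then $pq^{-1}$ lies in the intersection.
\end{proof}

We also use a result of Minasyan \cite[Proposition 1]{Mi}. Let
$H_1,\dots,H_s$ be quasiconvex subgroups of a hyperbolic group, and let
$\Sigma$ be a subgroup in which every $\Sigma\cap gH_ig^{-1}$ has
infinite index. Then $\Sigma$ has an element $f$ of infinite order with
$\langle f\rangle\cap gH_ig^{-1}=1$ for all $i$ and $g$.

\begin{proposition}\label{F}
Let $(G,v)$ be admissible and let $Y\subset G$ be a finite set not
contained in $K$. Put $\Sigma=\langle K,Y\rangle$ and
$c=\bigvee_{y\in Y}v(y)$, and let $h\in G_c$. Then there are
$u_1\in h\Sigma$ and $u_2,u_3\in\Sigma$ which freely generate a subgroup
$F\subset G_c$ with the following properties.

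(1) The subgroup $F$ is quasiconvex and malnormal in $G$.

(2) If $c\not\le a$, then $F\cap gG_ag^{-1}=1$ for all $g\in G$.
\end{proposition}

\begin{proof}
By Lemma \ref{elem}, $\Sigma$ is infinite and not virtually cyclic.
Suppose that $\Sigma\cap gG_ag^{-1}$ has finite index in $\Sigma$. This
subgroup meets each of its $\Sigma$-conjugates nontrivially, so
malnormality gives $\Sigma\subset gG_ag^{-1}$. Then
$K\subset G_a\cap gG_ag^{-1}$, whence $g\in G_a$ and $c\le a$. Thus
Minasyan's result applies to the $G_a$ with $c\not\le a$, together with
any finite number of cyclic subgroups.

Applying it nine times, we find elements $f_{jk}\in\Sigma$,
$1\le j,k\le3$, of infinite order. No nontrivial power of one of them is
conjugate to a power of another, or to an element of $G_a$ with
$c\not\le a$. Let $E_{jk}$ be the commensurator of
$\langle f_{jk}\rangle$. It is virtually cyclic, hence cyclic by Lemma
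\ref{elem}. So $\{E_{jk}\}$ is a malnormal family, and its members meet
all conjugates of these $G_a$ trivially. Put $h_1=h$, $h_2=h_3=1$ and
\[
u_j=h_jf_{j1}^nf_{j2}^nf_{j3}^n\qquad(j=1,2,3).
\]
We show that these elements work for large $n$. All constants below are
independent of $n$.

Fix words for $h$ and the $f_{jk}$, of length at most $\ell$. Let $T$ be
the Cayley tree of the free group of rank 3, with each edge of the $j$th
kind subdivided so that it reads the above word for $u_j$. The labels
define an equivariant map $\varphi$ from $T$ to the Cayley graph of $G$.
Call the segment of an edge which reads $f_{jk}^n$ a \emph{block} of type
$(j,k)$. Its image runs along a coset of $E_{jk}$. The six blocks next to
a branch vertex have the six distinct types $(j,1)$, $(j,3)$. Hence
consecutive blocks on a line in $T$ have distinct types, and consecutive
blocks of types $(j,1)$ and $(j,2)$ lie in the same edge.

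A segment of length less than $n$ in $T$ meets at most two blocks. It
therefore reads a subword of one of the finitely many words
\[
\cdots f\,f\,f\,z\,f'f'f'\cdots,
\]
where $z\in\{1,h,h^{-1}\}$ and $f,f'$ are elements $f_{jk}^{\pm1}$ of
distinct types. Each such word labels a quasigeodesic, since its two
halves are quasigeodesic rays with distinct endpoints. By the
local-to-global principle for quasigeodesics, $\varphi$ is a
quasi-isometric embedding with uniform constants for all large $n$. So
$u_1,u_2,u_3$ freely generate a quasiconvex subgroup $F$, and
$F\subset G_c$.

Suppose $1\neq w\in F\cap gG_ag^{-1}$ with $c\not\le a$, and let $\gamma$
be the axis of $w$ in $T$. The endpoints of the quasigeodesic
$\varphi(\gamma)$ are limits of points $w^ig\in gG_a$. Hence
$\varphi(\gamma)$ stays within a uniform distance of $gG_a$. The image of
a block contains $n+1$ points of a coset of some $E_{jk}$. For large $n$,
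Lemma \ref{count} then contradicts the choice of $f_{jk}$. This proves
(2).

Finally suppose $1\neq w\in F\cap gFg^{-1}$. Let $\gamma,\gamma'$ be the
axes of $w$ and $g^{-1}wg$ in $T$. The quasigeodesics $\varphi(\gamma)$
and $g\varphi(\gamma')$ have the same endpoints, so their Hausdorff
distance is at most a constant $r$. Let $m$ be the cardinality of a ball
of radius $r+2\ell$. Take blocks $\beta_1,\beta_2$ of types $(j,1)$,
$(j,2)$ in one edge of $\gamma$, with common endpoint $p$, and put
$V_k=\varphi(p)E_{jk}$. For $n\ge2m$, each $\varphi(\beta_k)$ contains
$2m+1$ points of $V_k$ within distance $2m\ell$ of $\varphi(p)$.

For each of these points, choose a point of $\gamma'$ whose image under
$g\varphi$ is within distance $r$ of it. The chosen points have uniformly
bounded mutual distances. For large $n$ they thus lie in the segment
spanned by two consecutive blocks $\beta',\beta''$ of $\gamma'$. The
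image of this segment under $g\varphi$ is within distance $2\ell$ of
$V'\cup V''$, where $V',V''$ are the cosets along which
$g\varphi(\beta')$, $g\varphi(\beta'')$ run. So for $k=1,2$, one of
$V',V''$ is within distance $r+2\ell$ of more than $m$ points of $V_k$.
By Lemma \ref{count} and malnormality of $\{E_{jk}\}$, this coset has
type $(j,k)$ and equals $V_k$.

It follows that $\beta',\beta''$ have types $(j,1)$, $(j,2)$ in some
order, so they lie in one edge. Their common endpoint $q$ satisfies
$p=xq$ for some $x\in F$. We also have
$g\varphi(q)\in V_1\cap V_2=\{\varphi(p)\}$. Therefore
$g\varphi(q)=x\varphi(q)$, and $g=x\in F$.
\end{proof}

\section{Dehn filling and the overgroups of a finite subgroup}
\label{fill}

Let $(G,v)$, $Y$, $\Sigma$, $c$, $h$ and $F$ be as in Proposition
\ref{F}. A statement holds for \emph{sufficiently deep} normal subgroups
of a group if it holds for all those which avoid a certain finite set of
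nontrivial elements. We recall four known results.

(a) A hyperbolic group is hyperbolic relative to any finite almost
malnormal family of infinite quasiconvex subgroups
\cite[Theorem 7.11]{Bo}. Conversely, the peripheral subgroups of a
finitely generated relatively hyperbolic group are finitely generated,
undistorted and almost malnormal \cite{Os1}.

(b) Let a finitely generated group $H$ be hyperbolic relative to
$\{H_i\}$, and let $W\subset H$ be finite. For sufficiently deep
$Q_i\lhd H_i$, let $\bar H$ be the quotient by the normal closure of all
the $Q_i$. Then the groups $H_i/Q_i$ embed in $\bar H$, the group
$\bar H$ is hyperbolic relative to them, and $H\to\bar H$ is injective on
$W$. If all $H_i/Q_i$ are hyperbolic, so is $\bar H$
\cite[Theorem 1.1, Corollary 1.2]{Os2}.

(c) If $H$ is hyperbolic relative to $F$ and $Q\lhd F$ is sufficiently
deep, then the normal closure $\Lambda$ of $Q$ in $H$ is the free product
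of the groups $tQt^{-1}$, where $t$ runs over a suitable set of
representatives of $H/F\Lambda$ \cite{Su}.

(d) Let $G$ act on a set $\Y$ with invariant functions $d_V(A,B)\ge0$,
defined for $V\in\Y$ and $A,B\in\Y\setminus\{V\}$. Assume that they are
symmetric in $A,B$ and satisfy the triangle inequality. Assume also that,
for some $\theta$,
\[
\min\{d_V(A,V'),d_{V'}(A,V)\}\le\theta,\qquad
\#\{V\mid d_V(A,B)>\theta\}<\infty.
\]
(These are the projection axioms of \cite{BBF}.) Let $Q_V$ be subgroups
of the stabilizers with $gQ_Vg^{-1}=Q_{gV}$, such that $d_V(A,zA)\ge D$
for all $A\neq V$ and $1\neq z\in Q_V$. Let $\Lambda$ be the group they
generate. If $D$ exceeds a constant depending only on the functions
$d_V$, then there is a map $\kappa$ from $\Lambda$ to a well-ordered set
with the following property. Whenever $\lambda\in\Lambda$ and
$\lambda A\neq A$, there are $V\in\Y$ and $z\in Q_V$ such that
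$\kappa(z\lambda)<\kappa(\lambda)$, and either $V\in\{A,\lambda A\}$ or
$d_V(A,\lambda A)>D/10$ \cite[Proposition 3.2]{CM}.

For $Q\lhd F$, we write $\Lambda$ for its normal closure in $G$ and use a
bar for images in $\bar G=G/\Lambda$. We begin with lifting relations
among the subgroups $\bar G_a$.

\begin{lemma}\label{lift}
Let $W\subset G$ be finite and $Q\lhd F$ sufficiently deep. Suppose
$x\in G_a$, $y\in G_b$ and $w\in W$ satisfy $xwy\in\Lambda$. Then there
are $x'\in G_a\cap x\Lambda$ and $y'\in G_b\cap y\Lambda$ with
$x'wy'=1$.
\end{lemma}

\begin{proof}
Let $\Y$ consist of the cosets $gF$ and the one-point subsets of $G$. For
$V\in\Y$, let $\pi_V$ be the set-valued nearest point projection to $V$,
and put $d_V(A,B)=\diam(\pi_V(A)\cup\pi_V(B))$. This vanishes if $V$ is a
point. The members of $\Y$ are uniformly quasiconvex, so there is a
constant $r$ with the following standard properties. For points
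$x_1,x_2$ and $p_i\in\pi_V(x_i)$, we have $d(p_1,p_2)\le d(x_1,x_2)+r$.
If $d(p_1,p_2)>r$, then a geodesic from $x_1$ to $x_2$ has a subsegment
which stays within distance $r$ of $V$ and whose ends are within distance
$r$ of $p_1,p_2$.

Take $x_1,x_2$ in a coset of $F$ or in some $G_a$. Quasiconvexity and
Lemma \ref{count} then give a constant $C$ such that
$\diam\pi_V(V')\le C$ for distinct $V,V'\in\Y$, and such that
$\diam\pi_{gF}(G_a)>C$ implies $G_a\cap gFg^{-1}\neq1$. In the latter
case Proposition \ref{F} (2) gives $F\subset G_a$, and then $g\in G_a$ by
malnormality. Putting $Q_{gF}=gQg^{-1}$, we obtain
\begin{equation}\label{in}
\diam\pi_V(G_a)>C\quad\Longrightarrow\quad Q_V\subset G_a.
\end{equation}
For a point $V$, we put $Q_V=1$.

We check the two displayed conditions in (d). By the bound $C$, it is
enough to treat points $A,B$ and cosets $V,V'$. Assume
$d(A,V')\le d(A,V)$ and take $p\in\pi_{V'}(A)$. If $d_V(A,p)>3r$, a
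geodesic from $A$ to $p$ comes within distance $r$ of $V$ at a point more
than $r$ away from $p$. This gives $d(A,V)<d(A,V')$, which is impossible.
Hence $d_V(A,V')\le3r+C$. Next, a coset $V$ with $d_V(A,B)>r$ comes
within distance $r$ of a fixed geodesic from $A$ to $B$, and only
finitely many cosets do so.

For $1\neq z\in Q_V$ and $p\in\pi_V(A)$, we have
$d_V(A,zA)\ge d(1,p^{-1}zp)$ and $1\neq p^{-1}zp\in Q$. So (d) applies,
with $D$ as large as we like, when $Q$ is sufficiently deep. We require
\[
D/10>2C+r+\max_{w\in W}d(1,w).
\]

We now use induction on $\kappa(\lambda)$, where $\lambda=xwy$. There is
nothing to prove if $\lambda=1$. Otherwise apply (d) to the point $A=1$
to get $V$ and $z$. Since $z\neq1$, the set $V$ is not a point, so
$d_V(1,\lambda)>D/10$. By the triangle inequality, we have $d_V(1,x)>C$
or $d_V(xw,xwy)>C$. In the first case, (\ref{in}) gives $z\in G_a$, and
we replace $x$ by $zx$. In the second case, (\ref{in}) for $(xw)^{-1}V$
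gives $z'=(xw)^{-1}z(xw)\in G_b$, and we replace $y$ by $z'y$. In both
cases $\bar x,\bar y$ are unchanged and $\lambda$ becomes $z\lambda$, so
the induction hypothesis applies.
\end{proof}

We next show that the filling creates no new torsion and does not enlarge
the normalizer of $K$.

\begin{lemma}\label{tors}
Let $H=G_a$ with $c\le a$. Let $Q\lhd F$ be sufficiently deep with $F/Q$
torsion-free, and let $\Lambda_a$ be its normal closure in $H$. Then $K$
embeds in $H/\Lambda_a$ as its own normalizer, and every subgroup of
$H/\Lambda_a$ of prime order is conjugate to $K$.
\end{lemma}

\begin{proof}
By (a), $H$ is hyperbolic relative to $F$. By (c), $\Lambda_a$ is a free
product of subgroups of free groups. Hence it is free, and $K$ embeds in
$H/\Lambda_a$. Let $P\subset H/\Lambda_a$ have prime order $p$, and let
$E\subset H$ be its preimage.

The free product in (c) splits $H_1(\Lambda_a;\Fp)$ into a direct sum.
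The group $H/\Lambda_a$ permutes the summands as it permutes the cosets
in $H/F\Lambda_a$. By (b), the stabilizers are isomorphic to $F/Q$, so
$P$ permutes the summands freely. Therefore
$H_s(P;H_1(\Lambda_a;\Fp))=0$ for $s>0$. The higher homology of
$\Lambda_a$ vanishes, and the Lyndon-Hochschild-Serre spectral sequence
gives
\[
H_3(E;\Fp)\cong H_3(P;\Fp)\cong\Fp.
\]

A theorem of Dyer and Scott \cite{DS} says that a group with a free
normal subgroup of prime index $p$ is a free product of a free group and
groups $\Z/p\Z\times\Phi_i$ with $\Phi_i$ free. Each of the latter
factors contributes $\Fp\oplus H_1(\Phi_i;\Fp)$ to $H_3(E;\Fp)$. Hence
$E$ is the free product of a free group and a single copy of $\Z/p\Z$.
In particular, $E$ has exactly one conjugacy class of subgroups of order
$p$.

Such a subgroup maps onto $P$ and is conjugate to $K$ in $H$ by Lemma
\ref{elem}. This proves the last assertion. If the image of $x\in H$
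normalizes that of $K$, then $K$ and $xKx^{-1}$ are conjugate in
$E=K\Lambda_a$. Since $K$ is its own normalizer in $H$, we get
$x\in K\Lambda_a$.
\end{proof}

We can now describe the second operation.

\begin{proposition}\label{step}
Let $(G,v)$ be admissible, let $Y,W\subset G$ be finite, and suppose
$v(h)\le\bigvee_{y\in Y}v(y)$. Then there is a quotient $\bar G$ of $G$,
in which $K$ embeds, with a valuation $\bar v$ such that
$(\bar G,\bar v)$ is admissible, $\bar v(\bar w)=v(w)$ for all $w\in W$,
and $\bar h\in\langle K,\bar Y\rangle$.
\end{proposition}

\begin{proof}
If $Y\subset K$, then $h\in K$ and we take $\bar G=G$. Otherwise take $F$
as in Proposition \ref{F}. Let $Q$ be the kernel of the retraction
$F\to\langle u_2,u_3\rangle$ which sends $u_1$ to $z^m$, where
$1\neq z\in\langle u_2,u_3\rangle$. Such kernels can be made arbitrarily
deep. Indeed, given finitely many nontrivial elements of
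$F=\langle u_1\rangle*\langle u_2,u_3\rangle$, choose $z$ commuting with
none of their syllables in $\langle u_2,u_3\rangle$. By Baumslag's lemma
\cite{Ba}, none of these elements is killed when $m$ is large. We take
$Q$ deep enough for the finitely many requirements below. Since
$\bar u_1\in\langle\bar u_2,\bar u_3\rangle$, we have
$\bar h\in\bar\Sigma$.

Since $F/Q$ is free, (a) and (b) show that $\bar G$ is hyperbolic and
that $\Lambda$ avoids any prescribed finite set of nontrivial elements.
Lemma \ref{tors} for $H=G$ gives condition (3) of Definition \ref{adm}
and shows that $K$ is its own normalizer in $\bar G$.

We claim that each $\bar G_a$ is quasiconvex and almost malnormal, and
that its subgroups of prime order are conjugate to $K$ within it. We may
assume $K\neq G_a\neq G$. If $c\le a$, then $\Lambda_a\subset\Lambda$ is
sufficiently deep in $G_a$ and has normal closure $\Lambda$ in $G$. By
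(a) and (b), $\bar G$ is hyperbolic relative to
$\bar G_a\cong G_a/\Lambda_a$. The claim then follows from (a) and Lemma
\ref{tors}. If $c\not\le a$, then $\{G_a,F\}$ is a malnormal family. We
apply (b) to the normal subgroups $1$ and $Q$, and find that
$\bar G_a\cong G_a$ is a peripheral subgroup of $\bar G$. The claim then
follows from (a) and Lemma \ref{elem}.

If $x\notin\bar G_a$, the group $\bar G_a\cap x\bar G_ax^{-1}$ is thus
finite. If it were nontrivial, it would contain a subgroup
$yKy^{-1}=xy'Ky'^{-1}x^{-1}$ with $y,y'\in\bar G_a$. Then
$y^{-1}xy'\in K$, contradicting $x\notin\bar G_a$. So $\bar G_a$ is
malnormal.

It remains to define $\bar v$. The joins of values of $v$ form a finite
lattice $S_0$, and $G_a\cap G_b=G_{a\wedge b}$ for $a,b\in S_0$, with the
meet taken in $S_0$. We apply Lemma \ref{lift} to $W\cup\{1\}$. The case
$w=1$ gives $\bar G_a\cap\bar G_b=\bar G_{a\wedge b}$. So for each
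$x\in\bar G$ there is a least $a\in S_0$ with $x\in\bar G_a$, and we call
it $\bar v(x)$. Then $\{x\mid\bar v(x)\le a\}=\bar G_a$ for $a\in S_0$.
This also holds for $a\in S$, as we see by passing to the largest element
of $S_0$ below $a$. Thus $(\bar G,\bar v)$ is admissible. Finally, if
$w\in W$ and $\bar w\in\bar G_a$, then Lemma \ref{lift} with $b=a$ gives
$w\in G_a$. Hence $\bar v(\bar w)=v(w)$.
\end{proof}

An element of a complete lattice is \emph{compact} if, whenever it lies
below a join, it lies below a finite subjoin. The lattice is
\emph{algebraic} if every element is a join of compact elements. It is
then isomorphic to the lattice of ideals of the join-semilattice of its
compact elements, where an ideal is a nonempty downward closed subset
closed under finite joins. Every finite lattice is algebraic. Iterating
the two operations leads to the main result of this section.

\begin{theorem}\label{group}
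Let $L$ be an algebraic lattice with at most countably many compact
elements. There is a countable group $G$ with a subgroup $K$ of order 3
such that the subgroups of $G$ containing $K$ form a lattice isomorphic
to $L$. Each of these subgroups is malnormal.
\end{theorem}

\begin{proof}
Let $S$ be the set of compact elements of $L$, and let $\Phi$ be the free
group on letters $t_a$, $a\in S$. Enumerate all pairs $(Y_i,h_i)$,
$i\ge1$, of a finite subset and an element of $\Phi$. We construct a
sequence of admissible pairs. Each group in it is a quotient of the free
group on finitely many of the letters.

We start with $K=\langle t_0\rangle$. At step $i$, we first use Lemma
\ref{free} to add the letters $t_a$ which occur in $Y_i$ or $h_i$ and are
not yet present, with $v(t_a)=a$. If now
$v(h_i)\le\bigvee_{y\in Y_i}v(y)$, we apply Proposition \ref{step} to
$Y_i$ and $h_i$. Here $W$ consists of all letters present and all words
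in $Y_j\cup\{h_j\}$ for $j\le i$.

Let $G$ be the direct limit. The value of each word is eventually
constant, and words which are equal in $G$ are equal at some finite step.
So $K$ embeds in $G$, and we get a valuation $v:G\to S$ with $v(t_a)=a$.
The values on $Y_i\cup\{h_i\}$ do not change after they are compared at
step $i$. Hence for every finite $Y\subset G$ and every $h\in G$,
\begin{equation}\label{gen}
v(h)\le\bigvee_{y\in Y}v(y)\quad\Longrightarrow\quad
h\in\langle K,Y\rangle.
\end{equation}

For an ideal $I$ of $S$, the set $G_I=v^{-1}(I)$ is a subgroup containing
$K$. Since $v$ is onto, we have $G_I\subset G_J$ if and only if
$I\subset J$. Let $H$ be any subgroup containing $K$, and let $I$ be the
ideal generated by $v(H)$. Then $H\subset G_I$, and (\ref{gen}) gives the
opposite inclusion. So $I\mapsto G_I$ is a lattice isomorphism.

Suppose $x\neq1$ and $gxg^{-1}$ both lie in $G_I$, and put
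$a=v(x)\vee v(gxg^{-1})\in I$. Malnormality at all late steps gives
$v(g)\le a$, so $g\in G_I$.
\end{proof}

\section{The intermediate subfactors of discrete inclusions and
Longo-Rehren inclusions}

We now turn to type II$_1$ factors. An irreducible inclusion $N\subset M$
is \emph{discrete} if $L^2(M)$ is a direct sum of irreducible $N$-$N$
bimodules with finite index. Each of them then occurs with finite
multiplicity \cite[Section 3]{ILP}, \cite[Section 2]{PSV}. This gives a
necessary condition on the lattice.

\begin{proposition}\label{alg}
The intermediate subfactor lattice of an irreducible discrete inclusion
of type II$_1$ factors is algebraic.
\end{proposition}

\begin{proof}
The lattice is complete, and $L^2(\bigcap_iP_i)=\bigcap_iL^2(P_i)$. So
for an irreducible subbimodule $X\subset L^2(M)$ there is a least
intermediate subfactor $P_X$ with $X\subset L^2(P_X)$. Each intermediate
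subfactor $P$ is the join of the $P_X$ with $X\subset L^2(P)$.

Suppose $P_X$ is contained in the join $P$ of an upward directed family
$\{P_i\}$. The Jones projections $e_{P_i}$ increase to $e_P$. On the
isotypic component of $X$ they belong to a finite dimensional algebra, so
they eventually agree with $e_P$ there. Hence $P_X\subset P_i$ for some
$i$, and $P_X$ is compact.
\end{proof}

Take $K\subset G$ as in Theorem \ref{group}. Let $G$ act outerly on the
hyperfinite II$_1$ factor $R$, for example by a Bernoulli action, and put
\[
N=R\rtimes K\subset M=R\rtimes G.
\]
This inclusion is irreducible because $R'\cap M=\mathbb{C}$. By the
Galois correspondence \cite{C}, \cite{ILP}, the von Neumann algebras
between $R$ and $M$ are exactly the $R\rtimes H$ for subgroups $H$ of
$G$. So the intermediate subfactor lattice of $N\subset M$ is $L$.

Write $U_g$ for the implementing unitaries. The $R$-$R$ bimodules
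$L^2(RU_g)$ are irreducible and mutually inequivalent, so the $R$-$R$
endomorphisms of $L^2(M)$ form $\ell^\infty(G)$. The $N$-$N$
endomorphisms therefore form $\ell^\infty(K\backslash G/K)$. Thus
$L^2(M)$ is a sum of mutually inequivalent irreducible $N$-$N$ bimodules,
one for each double coset. Since $K$ is malnormal, each double coset
other than $K$ has 9 elements, and its bimodule has left and right
dimensions 3. Together with Proposition \ref{alg}, this proves our main
theorem.

\begin{theorem}\label{main}
Every algebraic lattice with at most countably many compact elements is
the intermediate subfactor lattice of an irreducible discrete inclusion
$N\subset M$ of separable type II$_1$ factors. We can take $N$
hyperfinite, and $L^2(M)\ominus L^2(N)$ a multiplicity free sum of
irreducible bimodules with index 9.

In particular, every finite lattice occurs. A countable lattice is the
intermediate subfactor lattice of an irreducible discrete inclusion of
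type II$_1$ factors if and only if it is algebraic.
\end{theorem}

\begin{remark}\label{rem}
If $L$ has more than one element, then $[M:N]=\infty$. Otherwise $G$
would be finite, hence a finite subgroup of one of the groups in the
sequence, contrary to Lemma \ref{elem}.

Locally finite groups could not replace our $G$. For a subgroup $H$ of a
group $\Gamma$, discreteness of $R\rtimes H\subset R\rtimes\Gamma$ means
that each double coset is a finite union of cosets. If also the interval
from $H$ to $\Gamma$ is finite, there is a finite set $Z$ such that
$ZH=HZH$ is symmetric and generates $\Gamma$. Then
$\Gamma=\langle Z\rangle H$, so $H$ has finite index when $\Gamma$ is
locally finite.
\end{remark}

We next consider the tensor category behind $N\subset M$. For $g\in G$,
put
\[
X_g=L^2(N)\otimes_RL^2(RU_g)\otimes_RL^2(N).
\]
These are bimodules of the kind studied by Bisch and Haagerup \cite{BiH}.
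For $g\notin K$, the bimodule $X_g$ is the irreducible summand of
$L^2(M)$ for $KgK$. For $g\in K$, it is the sum of the three invertible
bimodules $\chi\in\hat K$ given by the dual action. The dual action fixes
$R$, and $L^2(N)=\bigoplus_{k\in K}L^2(RU_k)$ as an $R$-$R$ bimodule.
Hence
\[
\chi\otimes_NX_g\cong X_g\cong X_g\otimes_N\chi,\qquad
\bar X_g\cong X_{g^{-1}},\qquad
X_g\otimes_NX_h\cong\bigoplus_{k\in K}X_{gkh}.
\]
The finite direct sums of the $\chi$ and the $X_g$ thus form a rigid
$C^*$-tensor category $\C$. By a tensor subcategory we mean a full
subcategory containing the unit and closed under tensor products,
conjugates, direct sums and subobjects.

\begin{proposition}\label{cat}
The nontrivial tensor subcategories of $\C$ form a lattice isomorphic to
$L$. If the greatest element of $L$ is compact and different from $0$,
then $\C$ is the even part of an irreducible hyperfinite subfactor with
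index 9.
\end{proposition}

\begin{proof}
A nontrivial tensor subcategory $\D$ contains a nontrivial $\chi$ or some
$X_g$. In both cases it contains all of $\hat K$. By the fusion rules,
$\{g\mid X_g\in\D\}$ is a subgroup containing $K$. This subgroup
determines $\D$, and every subgroup containing $K$ arises in this way.

Now choose $g$ with $v(g)$ the greatest element, so that
$G=\langle K,g\rangle$ and $g\notin K$. The subgroup
$\langle K,gKg^{-1}\rangle$ is malnormal by Theorem \ref{group}, so it
contains $g$ and equals $G$. Hence $X_g\otimes_N\bar X_g$ generates $\C$.
The inclusion of $N$ in the commutant of its right action on $X_g$ is the
required subfactor.
\end{proof}

Let $A=N\otimes N^\op\subset B$ be the Longo-Rehren inclusion \cite{LR}
of $\C$. For infinitely many irreducible objects it is constructed in
\cite{Ma}, \cite[Remark 2.7]{PV1}, and it corresponds to Popa's symmetric
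enveloping inclusion \cite{P}. We recall its structure. It is an
irreducible inclusion of type II$_1$ factors with
\[
L^2(B)=\bigoplus_{X\in\Irr(\C)}X\otimes X^\op,
\]
where the summands are mutually inequivalent irreducible $A$-$A$
bimodules. The tensors of bounded vectors span a dense $*$-subalgebra of
$B$, and the involution exchanges the summands for $X$ and $\bar X$. For
bounded vectors $\xi\in X$ and $\eta\in X'$, the $Z$-component of
$(\xi\otimes\bar\xi)(\eta\otimes\bar\eta)$ is a positive multiple of
\[
\sum_TT^*(\xi\otimes\eta)\otimes\overline{T^*(\xi\otimes\eta)},
\]
where $T$ runs over an orthonormal basis of $\Hom(Z,X\otimes_NX')$.

For an intermediate subfactor $P$, the space $L^2(P)$ is the sum over a
subset of $\Irr(\C)$, and $P$ contains the corresponding tensors of
bounded vectors. The last sum is nonzero for some $\xi,\eta$ exactly when
$Z$ is contained in $X\otimes_NX'$. So this subset is the set of
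irreducible objects of a tensor subcategory. Conversely, each tensor
subcategory gives a $*$-subalgebra and hence an intermediate subfactor.
(For a fusion category, this correspondence is due to Izumi \cite{I}.)
Proposition \ref{cat} now has the following consequence.

\begin{theorem}\label{LRthm}
Let $L$ be a finite lattice with at least two elements. There is an
irreducible hyperfinite subfactor with index 9 whose Longo-Rehren
inclusion $A\subset B$ has the property that the intermediate subfactors
other than $A$ form a lattice isomorphic to $L$.
\end{theorem}

We close with an example. Let $L$ be the lattice of height two with $n$
atoms. The smallest $n$ which is covered neither by Xu's theorem nor by
the finite groups listed in \cite{X} is 23. For this $n$, Theorem
\ref{group} gives a two-generator group with exactly 23 subgroups
strictly between $K$ and $G$. The discrete inclusion
$R\rtimes K\subset R\rtimes G$ then has exactly 23 nontrivial
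intermediate subfactors. Any two of them intersect in $R\rtimes K$ and
generate $R\rtimes G$.

\end{document}
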